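\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{The number and the width of empty lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice polytope is empty if its vertices are its only lattice points. In dimension three, White and Howe showed that all empty polytopes have width one. In dimension four, the empty simplices were classified by Iglesias-Vali\~no and Santos. We study empty polytopes with any number of vertices. Writing $\gamma_d=2^{d-1}-d+1$, we prove:
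\begin{enumerate}
\item The number of empty $4$-polytopes of volume at most $V$ has order $V^5$, and the proportion of them with width one tends to $1$.
\item For every $d\ge4$ there is an empty $d$-polytope of width $d-2$ that has the largest possible number, $2^d$, of vertices.
\item For every $d\ge 3$ there are at least $cV^{\gamma_d}$ empty $d$-polytopes of volume at most $V$ with $2^d$ vertices and width $\max\{1,d-4\}$.
\item No family of lifts of a fixed configuration grows faster than $V^{\gamma_d}$, provided that the fibers are lines or that a positive proportion of the lifts is empty.
\end{enumerate}
For $d\ge5$ we do not prove that $V^{\gamma_d}$ is the order of the total count.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A lattice polytope $P\subset\R^d$ is \emph{empty} if $P\cap\Z^d$ is its set of vertices, and \emph{hollow} if it has no interior lattice point. Its \emph{width} is the least length of $\xi(P)$ for a nonzero integer functional $\xi$. Volumes are normalized so that a unimodular simplex has volume one, and polytopes are counted up to affine lattice isomorphism.

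Empty polytopes matter both in integer programming~\cite{Scarf} and in birational geometry, where the cones over them are the Gorenstein terminal toric singularities. Two vertices of an empty polytope cannot be congruent modulo $2$, so there are at most $2^d$ of them. An empty polygon is a unimodular triangle or a parallelogram of area one. In dimension three there is the following theorem, due to White~\cite{White} for simplices.

\begin{theorem}[Howe, see~\cite{Scarf}]\label{thm:howe}
Every empty $3$-polytope has width one.
\end{theorem}

In dimension four this fails for infinitely many simplices~\cite{HZ}. The empty $4$-simplices have been completely classified by Iglesias-Vali\~no and Santos~\cite{IS}. We ask what happens when all empty polytopes are considered. Let $N_d(V)$ be the number of empty $d$-polytopes of volume at most $V$, and put
\[
\gamma_d:=2^{d-1}-d+1,\qquad\text{so that }\gamma_3=2,\ \gamma_4=5,\ \gamma_5=12,\ \gamma_6=27.
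\]

\begin{theorem}[Growth of empty polytopes]\label{thm:main}\
\begin{enumerate}
\item For each $d\ge3$ there is $c>0$ such that, for large $V$, at least $cV^{\gamma_d}$ empty $d$-polytopes of volume at most $V$ have $2^d$ vertices and width $\max\{1,d-4\}$.
\item $N_3(V)=\Theta(V^2)$ and $N_4(V)=\Theta(V^5)$.
\item Only $o(V^5)$ empty $4$-polytopes of volume at most $V$ have width larger than one.
\end{enumerate}
\end{theorem}

The widths in part (1) come from the next statement. It shows that no lower bound on the number of vertices can force the conclusion of Howe's theorem.

\begin{theorem}\label{thm:wide}
For every $d\ge4$ there is an empty $d$-polytope with $2^d$ vertices and width $d-2$.
\end{theorem}

A few remarks on these results:
\begin{itemize}
\item There are only $O(V^{d-1})$ empty $d$-simplices of volume at most $V$ (Corollary~\ref{coro:crude}). So from dimension four on, simplices are a vanishing proportion of the empty polytopes.
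\item Hollow convex bodies have width at most $2d/(d+1)^{1/d}$, by a theorem of Wang and Xue~\cite[Theorem~1.1]{WX}. The widths in both theorems are therefore optimal up to a factor $2+o(1)$.
\item For $d\ge5$ our results are incomplete. We obtain no classification, and for the total count we only have $cV^{\gamma_d}\le N_d(V)\le CV^{2^d-2}$. We do prove the upper bound $O(V^{\gamma_d})$ in every dimension for two natural kinds of families (Proposition~\ref{prop:families}).
\end{itemize}

Section~\ref{sec:lifts} develops the counting tools. Theorem~\ref{thm:wide} is proved in Section~\ref{sec:wide}, the lower bound of Theorem~\ref{thm:main} in Section~\ref{sec:lower}, and the upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:towards} explains what is missing in higher dimension.

\medskip
We now describe the closest earlier work. Counting empty polytopes is a version of Arnold's question on the number of lattice polytopes, and it was studied by B\'ar\'any and Kantor~\cite{BK}. We claim no novelty for the crude bounds of Corollary~\ref{coro:crude}. Sorting polytopes by the configuration onto which their vertices project is the method of~\cite{IS}, which rests on~\cite{NZ}. Lifts with one-dimensional fibers were studied in~\cite{BHHS}. The replacement of a point by a midpoint in Lemma~\ref{lemma:doignon} is the idea behind Doignon's theorem~\cite{Doignon}, and Arun and Dillon~\cite{AD} use a similar replacement for simplicial hollow polytopes.

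Empty simplices of width close to $d$ were constructed by Seb\H{o}~\cite{Sebo}, and wider ones by Doolittle et al.~\cite{DKNS}. Our proof of Theorem~\ref{thm:wide} attaches the cyclic pattern of Seb\H{o}'s simplices to a cube.

\section{How to count empty lifts}\label{sec:lifts}

\subsection{Lifts and boxes}
Throughout, $d\ge3$. A \emph{configuration} is a tuple $S=(s_1,\dots,s_n)$ of points of $\Z^k$, possibly repeated, that affinely spans $\R^k$. Let $j=d-k\ge1$. A \emph{lift} of $S$ is a tuple $g=(g_1,\dots,g_n)$ of points of $\Z^j$, and we put
\[
P(g):=\conv\{(s_a,g_a):1\le a\le n\}\subset\R^d .
\]
The lift is \emph{empty} if these $n$ points are the distinct vertices of an empty polytope. We denote by $N_S(V)$ the number of $d$-dimensional polytopes $P(g)$ with $g$ empty and $\Vol P(g)\le V$. Implied constants may depend on $d$ and $S$.

For a probability vector $\lambda\in\R^n$ write $s(\lambda)=\sum\lambda_as_a$ and $g(\lambda)=\sum\lambda_ag_a$. The \emph{fiber} of $P(g)$ over $q\in\R^k$ is the set $\{g(\lambda):s(\lambda)=q\}$.

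\begin{theorem}[Nill--Ziegler~{\cite[Theorem~1.2]{NZ}}]\label{thm:NZ}
In each dimension $d$, all but finitely many hollow lattice $d$-polytopes have a lattice projection onto a hollow lattice $(d-1)$-polytope.
\end{theorem}

Applying this repeatedly, we see that all but finitely many empty $d$-polytopes are lifts of configurations from a finite list, each with $1\le k<d$ and $n\le2^d$.

A \emph{shape} is a sequence $L=(L_1\ge\dots\ge L_j\ge1)$ of powers of two. We put $D=L_1\cdots L_j$ and $B(L)=\prod_i[-L_i,L_i]$.

\begin{lemma}\label{lemma:box}
There is a constant $C=C(S,j)$ with the following property. Let $G$ be a set of lifts with $P(g)$ of dimension $d$, closed under the affine lattice automorphisms that fix the first $k$ coordinates. Let $m(L)$ be the number of $g\in G$ with all entries in $C\cdot B(L)$. Then the number of classes of polytopes $P(g)$ with $g\in G$ and volume at most $V$ is at most
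\[
\sum_{L:\ D\le CV}\ \frac{m(L)}{D^{k+1}\prod_{i<l}(L_i/L_l)} .
\]
\end{lemma}

\begin{proof}
Let $g\in G$, and view its $j$ coordinates as vectors $g^1,\dots,g^j\in\Z^n$. Project them orthogonally along the space of affine functions on $S$. The images generate a lattice of rank $j$. By the Cauchy--Binet formula, its covolume is comparable to the largest maximal minor of the matrix with rows $(1,s_a,g_a)$, and hence to $\Vol P(g)$.

After a change by $\mathrm{GL}_j(\Z)$, the images form a Minkowski reduced basis, so the product of their lengths is $O(\Vol P(g))$. The lengths are bounded below by a positive constant, because the image of $\Z^n$ is a lattice. Round them up to powers of two that are at least $1$, and sort them. This gives a shape $L$ with $D=O(\Vol P(g))$. Subtracting integer affine functions of $s$, we may assume $\|g^i\|_\infty=O(L_i)$.

Now add to each $g^i$ a combination $\sum_{l>i}t_{il}\,g^l$ with integers $0\le t_{il}<L_i/L_l$, and an integer affine function of $s$ with coefficients in $[0,L_i)$. The columns of the matrix above are linearly independent, so this gives $D^{k+1}\prod_{i<l}(L_i/L_l)$ different lifts. All of them lie in $G$, have entries in $C\cdot B(L)$, and give polytopes isomorphic to $P(g)$.
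\end{proof}

\begin{corollary}\label{coro:crude}
We have $N_S(V)=O(V^{n-k-1})$. In particular $N_d(V)=O(V^{2^d-2})$, and there are $O(V^{d-1})$ empty $d$-simplices of volume at most $V$.
\end{corollary}

\begin{proof}
Use $m(L)=O(D^n)$. A shape is determined by $D$ and the ratios $L_i/L_{i+1}$, so the sum in Lemma~\ref{lemma:box} is dominated by a product of geometric series. The rest follows from Theorem~\ref{thm:NZ}.
\end{proof}

\subsection{A Doignon-type lemma}

\begin{lemma}\label{lemma:doignon}
Let $s_1,\dots,s_n\in\Z^k$ with $n>r2^k$. Then there are linearly independent probability vectors $\lambda_0,\dots,\lambda_r$ such that $s(\lambda_0)=\dots=s(\lambda_r)\in\Z^k$.
\end{lemma}

\begin{proof}
Consider the bases $\mu_1,\dots,\mu_n$ of $\R^n$ that consist of probability vectors with $s(\mu_a)\in\Z^k$. The standard basis is one of them. Choose one that minimizes the integer $\sum_a\|s(\mu_a)\|^2$.

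Suppose that $s(\mu_a)$ and $s(\mu_b)$ are different and congruent modulo $2$, with $\|s(\mu_a)\|\ge\|s(\mu_b)\|$. Replacing $\mu_a$ by $(\mu_a+\mu_b)/2$ gives another such basis with a smaller sum, which is impossible. So congruent points $s(\mu_a)$ are equal. Since $n>r2^k$, some $r+1$ of them coincide.
\end{proof}

\begin{proposition}\label{prop:families}
Let $S$ be a configuration of $n$ points in $\Z^k$, and let $j=d-k$.
\begin{enumerate}
\item If $j=1$, then $N_S(V)=O(V^{\gamma_d-1})$.
\item Suppose that the proportion of empty lifts among the lifts with entries in $[-T,T]^j$ does not tend to zero as $T\to\infty$. Then $n\le j2^k$ and $N_S(V)=O(V^{\gamma_d})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $W\subset\R^n$ be the space of real lifts whose fibers over all lattice points of $\conv(S)$ are single points. Choose $\dim W$ coordinates onto which $W$ projects isomorphically. If there were more than $2^k$ of them, Lemma~\ref{lemma:doignon} would give $\lambda_0\ne\lambda_1$, supported on these coordinates and lying over the same lattice point. Some $g\in W$ would then have $g(\lambda_0)\ne g(\lambda_1)$, a contradiction. Hence $\dim W\le2^k$.

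For an empty lift, every fiber over a lattice point has length less than $3$. The sum of these lengths is a seminorm in $g$ with kernel $W$, so all empty lifts lie within bounded distance of $W$. Thus $m(L)=O(D^{2^{d-1}})$, and Lemma~\ref{lemma:box} gives $N_S(V)=O(V^{2^{d-1}-d})$.

(2) Suppose $n>j2^k$, and take $\lambda_0,\dots,\lambda_j$ from Lemma~\ref{lemma:doignon}. For a uniformly random lift, the $j\times j$ matrix with columns $(g(\lambda_i)-g(\lambda_0))/T$ converges in distribution to an absolutely continuous random matrix. The limit is almost surely nonsingular. So, with probability tending to one, the simplex with vertices $g(\lambda_0),\dots,g(\lambda_j)$ contains a ball of radius $\sqrt T$. It then contains three collinear lattice points, and $g$ is not empty. This contradicts the hypothesis, so $n\le j2^k$.

By Corollary~\ref{coro:crude} it remains to check that $j2^{d-j}-(d-j)-1\le\gamma_d$. This is the inequality $2^{d-j}(2^{j-1}-j)\ge j-2$, which holds for all $1\le j\le d$.
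\end{proof}

\section{Proof of Theorem~\ref{thm:wide}}\label{sec:wide}

Let $d\ge4$ and $p=d-3$, and read indices modulo $d$. The sets
\[
E_i=\{e_{i+1},\ e_i+e_{i+1}\}
\]
are pairwise disjoint edges of the cube $\{0,1\}^d$, and $E_i$ is parallel to $e_i$. We slide each of them along its own line. That is, we put $\varphi(v)=v+pe_i$ if $v\in E_i$, and $\varphi(v)=v$ for the remaining vertices of the cube. Let $Q_d=\conv\varphi(\{0,1\}^d)$.

\begin{lemma}\label{lemma:point}
Let $\lambda$ be a probability vector on $\{0,1\}^d$ such that $y=\sum_v\lambda_v\varphi(v)$ is a lattice point. Then $\lambda$ is concentrated on a single vertex.
\end{lemma}

\begin{proof}
Put $x=\sum_v\lambda_vv$, $\alpha_i=\lambda(E_i)$ and $\alpha=\sum_i\alpha_i$, so that $y_i=x_i+p\alpha_i$. If $\alpha=0$, then $x=y$ is a vertex of the cube and we are done. Assume $\alpha>0$, and let $I=\{i:y_i>0\}=\{i:y_i\ge1\}$. Then:
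\begin{itemize}
\item[(a)] if $\alpha_i>0$, then $i+1\in I$;
\item[(b)] if $i\in I$, then $1-x_i\le p\alpha_i$.
\end{itemize}
By (a), $I$ is not empty. A point of any $E_i$ has at most two nonzero coordinates, so summing (b) gives
\[
\alpha\,(|I|-2)\le\sum_{i\in I}(1-x_i)\le p\,\alpha .
\]
Hence $|I|\le d-1$, and there is an $l\in I$ with $l+1\notin I$. Now $\alpha_l=0$ by (a), and then $x_l=1$ by (b). So every $v$ in the support of $\lambda$ has $v_l=1$.

If $\alpha_i>0$, it follows that $l\in\{i,i+1\}$, and $i\ne l$ because $\alpha_l=0$. Thus $i=l-1$ is the only index with $\alpha_i>0$. For $h\ne i$ the coordinate $x_h=y_h$ is an integer, so $v_h$ is constant on the support. The support is therefore contained in $E_i$. Since $\varphi(E_i)$ consists of the two ends of a primitive segment, the support is a single vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
By Lemma~\ref{lemma:point}, the $2^d$ points $\varphi(v)$ are distinct vertices of $Q_d$, and they are its only lattice points. Each coordinate has width $p+1$ on $Q_d$.

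Let $\xi$ be any nonzero integer functional. The polytope $Q_d$ contains the origin and the points $u_i=(p+1)e_i+e_{i+1}$. If the coefficients of $\xi$ are all nonnegative or all nonpositive, then $|\xi(u_i)|\ge p+1$ whenever $\xi_i\neq0$. Otherwise let $\xi_i=M\ge1$ be the largest coefficient and $\xi_h=m\le-1$ the smallest. Then
\[
\xi(u_i)-\xi(u_h)\ge\big((p+1)M+m\big)-\big((p+1)m+M\big)=p(M-m)\ge p+1 .
\]
So $Q_d$ is $d$-dimensional and has width $p+1=d-2$.
\end{proof}

\section{Proof of the main theorem, lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $Q$ be the unit cube of dimension $d-2$ if $d\le5$, and let $Q=Q_{d-2}$ if $d\ge6$. It is empty, has $2^{d-2}$ vertices, and has width $\max\{1,d-4\}$. Fix affinely independent vertices $v_0,\dots,v_{d-2}$ of $Q$.

Let $T$ be large. For each vertex $v$ of $Q$ choose $a_v,b_v\in\Z^2\cap[-2T,2T]^2$ with $b_v-a_v$ primitive, subject to
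\[
a_{v_0}=\dots=a_{v_{d-2}}=0,\qquad
\|b_{v_0}-Te_1\|_\infty\le \tfrac T{10},\qquad
\|b_{v_1}-Te_2\|_\infty\le \tfrac T{10}.
\]
There are $2\cdot2^{d-2}-(d-1)=\gamma_d$ points to choose. Primitive vectors have positive density, so the number of choices is at least $c_1T^{2\gamma_d}$ for some $c_1>0$.

Complete each segment $[a_v,b_v]$ to a lattice parallelogram $\Pi_v$ of area one and diameter $O(T)$, and put
\[
P=\conv\bigcup_v\,\{v\}\times\Pi_v .
\]
Every lattice point of $P$ lies over a vertex $v$ of $Q$, hence in the face $\{v\}\times\Pi_v$. So $P$ is empty with $2^d$ vertices. Its volume is $O(T^2)$.

An integer functional that is nonzero on $\{0\}\times\Z^2$ has absolute value at least $T/2$ on $(0,b_{v_0})$ or on $(0,b_{v_1})$. These are edge vectors of $P$. So, for large $T$, the width of $P$ equals that of $Q$.

It remains to see that few choices give the same class. Suppose that a lattice isomorphism $f$ sends the points $(v,a_v)$ and $(v,b_v)$ of one choice to the corresponding points of another. Its linear part sends $(0,b_{v_i})$ to $(0,b'_{v_i})$ for $i=0,1$. So it preserves $\{0\}\times\Z^2$ and acts there by an integer matrix whose entries differ from those of the identity by at most $1/2$. This matrix must be the identity. As $f$ also fixes $(v_0,0),\dots,(v_{d-2},0)$, it is the identity map, and the two choices agree.

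Hence each isomorphism class arises from at most $(2^d)!$ choices. Taking $T$ to be a small multiple of $\sqrt V$ finishes the proof.
\end{proof}

\section{Proof of the main theorem, upper bounds}\label{sec:upper}

We need two facts about the plane. The first is that a planar convex set with at most four lattice points has width at most an absolute constant $w_0$. Indeed, by the flatness theorem a set of large width meets all nine classes of $\Z^2$ modulo $3$. The second is the following.

\begin{lemma}\label{lemma:plane}
A set of $N$ lattice points in a plane contains the vertex sets of only $O(N^2)$ empty polytopes.
\end{lemma}

\begin{proof}
Let $u,v$ be two vertices at maximum distance. Any other vertex forms a unimodular triangle with them, so it lies on one of the two lattice lines adjacent to the line $uv$. It is also within distance $\|u-v\|$ of $u$. This leaves at most six possible positions.
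\end{proof}

For $d=3$, Theorem~\ref{thm:howe} lets us take $k=1$ and $j=2$, with a lift consisting of two empty polytopes in a plane. Lemma~\ref{lemma:plane} gives $m(L)=O(D^4)$, and Lemma~\ref{lemma:box} gives $N_3(V)=O(V^2)$.

From now on $d=4$. Let $k$ be the least dimension of a hollow lattice polytope onto which $P$ projects. By Theorem~\ref{thm:NZ}, each $k$ involves finitely many configurations, and $k=4$ gives finitely many polytopes. The case $k=3$ contributes $O(V^4)$ by Proposition~\ref{prop:families}(1). We show that $k=1$ contributes $O(V^5)$ and that $k=2$ contributes $o(V^5)$. Together with the lower bound, this proves parts (2) and (3) of Theorem~\ref{thm:main}.

For a shape $L$ and an integer functional $\xi$ on $\Z^j$, write $\|\xi\|=\sum_i|\xi_i|L_i$. We write $X\ll Y$ for $X=O(Y)$.

\begin{proof}[The case $k=1$]
Here $j=3$, and an empty lift is a pair of empty polytopes in $\R^3$. Let $M$ be the number of empty polytopes, of any dimension, contained in $B=C\cdot B(L)$. Those with at most three vertices number $O(D^3)$.

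Any other has dimension two or three. There are then a primitive $\xi$ and an integer $t$ such that its vertices lie in the planes $\xi=t$ and $\xi=t+1$, and the differences of vertices in a common plane span $\ker\xi$. In dimension two we take for $\xi$ the normal vector, and in dimension three we use Theorem~\ref{thm:howe}.

Thus $2B\cap\ker\xi$ contains two independent lattice vectors. Its number of lattice points is therefore comparable to its lattice-normalized area, which is comparable to $D/\|\xi\|$. It follows that $\|\xi\|\ll D$, and that each plane $\xi=t$ contains $O(D/\|\xi\|)$ lattice points of $B$. There are $O(\|\xi\|)$ values of $t$, so Lemma~\ref{lemma:plane} gives
\[
M\ll D^3+D^4\sum_{\substack{\xi\text{ primitive}\\ \|\xi\|\ll D}}\|\xi\|^{-3}.
\]
We split the sum according to the first nonzero coefficient of $\xi$, and compare the inner sums with integrals.
\begin{itemize}
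\item The vectors $\pm(0,0,1)$ contribute $2L_3^{-3}$.
\item Those with $\xi_1=0$ and $\xi_2\ne0$ contribute $\ll\sum_{r\ge1}(rL_2)^{-2}L_3^{-1}\ll L_3^{-3}$.
\item Those with $\xi_1\ne0$ contribute $\ll\sum_{1\le r\ll L_2L_3}(rD)^{-1}\ll \log(2L_2)/D\ll L_3^{-2}$.
\end{itemize}
Hence $M\ll D^4/L_3^2$ and $m(L)\ll D^8/L_3^4$. The term of $L$ in Lemma~\ref{lemma:box} is then
\[
\ll\frac{D^8/L_3^4}{D^2\,L_1^2/L_3^2}=D^5\cdot\frac{L_2}{L_1}\cdot\frac1{L_3}.
\]
A shape is determined by the three powers of two $D$, $L_1/L_2$ and $L_3$. So the sum is $O(V^5)$.
\end{proof}

\begin{proof}[The case $k=2$]
The only hollow lattice polygon of width larger than one is the second dilation of a unimodular triangle (see~\cite[Section~1]{IS}). So $S$ consists of its three corners and possibly some midpoints of its edges, with multiplicities. The corners are congruent modulo $2$, so at most four vertices of $P$ lie over them in total. Call $(x,y)$ the coordinates in the fibers.

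Fix a large constant $T$. Set aside the polytopes that are isomorphic to a lift of $S$ with $|y|\le CT$ at all vertices. They are lifts of finitely many configurations in $\Z^3$, so there are $O_T(V^4)$ of them by Proposition~\ref{prop:families}(1). Let $G$ consist of the remaining four-dimensional empty lifts. Then $m(L)=0$ whenever $L_2\le T$.

Call the fiber over a midpoint \emph{flat} if $y$ varies by at most $w_0$ on it. We claim that no $g\in G$ has three flat fibers. Otherwise, choose one vertex of $P$ over each corner, and let $f$ be the affine function on the triangle that agrees with $y$ at these vertices. Then $|y-f|\le w_0$ at the vertices over midpoints. A fourth vertex over a corner has $|y-f|\le2w_0$, because its midpoint with a vertex over another corner lies in a flat fiber. Rounding the coefficients of $f$ and subtracting it makes $y$ bounded. For large $T$ the polytope was therefore set aside, which proves the claim.

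We now count the lifts in $C\cdot B(L)$. There are $O(D^4)$ choices for the vertices over the corners. Fix them. This fixes a point $h$ in the fiber over each midpoint. If that fiber is flat, the vertices of $P$ in it lie in a horizontal strip with $O(L_1)$ lattice points. By Lemma~\ref{lemma:plane} there are $O(L_1^2)$ choices for them.

Consider a fiber that is not flat. It has at most four lattice points, so some primitive $\xi$ varies by at most $w_0$ on it, and necessarily $\xi_1\ne0$. We may take $|\xi_1|\ll L_2$ and $|\xi_2|\ll L_1$. For a segment, take the normal vector. For a polygon, apply Cramer's rule to two independent edge vectors, which lie in $\frac12\Z^2$. The strip $|\xi(z-h)|\le w_0$ has $O(D/\|\xi\|)$ lattice points in the box. So the number of choices for the vertices in this fiber is
\[
\ll\sum_{\xi}\frac{D^2}{\|\xi\|^2}
\ll\sum_{1\le r\ll L_2}\ \sum_{t\in\Z}\frac{D^2}{(rL_1+|t|L_2)^2}
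\ll\sum_{1\le r\ll L_2}\frac Dr\ll D\log(2L_2).
\]

At least one of the three fibers is not flat, and $D\le L_1^2$. Hence
\[
m(L)\ll D^4\cdot D\cdot L_1^4\,\log^3(2L_2).
\]
The term of $L$ in Lemma~\ref{lemma:box} is $m(L)/(D^3L_1/L_2)\ll D^5L_2^{-2}\log^3(2L_2)$. Summing over the shapes with $L_2>T$, the case $k=2$ contributes
\[
O_T(V^4)+O\big(V^5\,T^{-2}\log^3T\big),
\]
where the second constant does not depend on $T$. Since $T$ is arbitrary, this is $o(V^5)$.
\end{proof}

\section{Towards the exact growth in higher dimension}\label{sec:towards}

\begin{question}
Is $N_d(V)=\Theta(V^{\gamma_d})$ for every $d\ge5$?
\end{question}

A positive answer, together with Theorem~\ref{thm:main}(1), would show that for $d\ge6$ a positive proportion of all empty $d$-polytopes have $2^d$ vertices and width $d-4$. So part (3) of Theorem~\ref{thm:main} would have no analogue in those dimensions.

By Theorem~\ref{thm:NZ} and Proposition~\ref{prop:families}, the configurations that remain to be treated have $j\ge2$ and empty lifts of density zero. For them, the fibers over different lattice points can be thin in different directions, and these directions vary with the lift. In dimension four, Howe's theorem and the three edges of a triangle were enough to control this. We do not know how to do it for an arbitrary configuration.

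\end{document}
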